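# KPZ equation from Ginzburg–Landau SPDEs with deterministic initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang derived the KPZ equation on the line from discretized Ginzburg–Landau SPDEs whose initial slopes have density at most $N^{1/3-}$ with respect to an invariant measure. We prove the same limit, for the same possibly non-convex potentials and the same nonlinearities, with no assumption on density or entropy. The initial data may be deterministic. The proof rests on a local Fisher information estimate and an explicit Boltzmann–Gibbs inequality.

## 1. Introduction

The Kardar–Parisi–Zhang (KPZ) equation [KPZ] is expected to govern the fluctuations of many one-dimensional growing interfaces. With $\xi$ a space-time white noise, it reads
$$\partial_t\mathbf h=\alpha\partial_X^2\mathbf h+\beta|\partial_X\mathbf h|^2+\sqrt2\,\xi. \tag{1.1}$$
We use the Cole–Hopf solution $\mathbf h=\lambda^{-1}\log\mathbf Z$, where $\lambda=\beta/\alpha$ and $\mathbf Z$ is the mild solution of the stochastic heat equation (SHE)
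$$\partial_t\mathbf Z=\alpha\partial_X^2\mathbf Z+\sqrt2\,\lambda\mathbf Z\xi. \tag{1.2}$$
A basic test of universality is to obtain (1.1) from weakly nonlinear discretizations of the Ginzburg–Landau SPDE
$$\partial_t\mathbf J=\partial_XU'(\partial_X\mathbf J)+F\big(U'(\partial_X\mathbf J)\big)+\sqrt2\,\xi. \tag{1.3}$$

Yang [Y1] did this on the line, for polynomial $F$ and possibly non-convex $U$. He assumes that the initial slopes have density $O(N^{1/3-\gamma_{\rm data}})$ with respect to an invariant measure, where $1/N$ is the mesh. He remarks that a much larger density should be allowable, but that it is unclear whether the assumption can be removed for general $U$, because it supplies the regularity of the solution.

*We remove this assumption.* It is replaced by two bounds on the increments of the initial profile. Our theorems cover the flat profile, deterministic wedges, and random walks with non-equilibrium increments. They contain the main theorems of [Y1].

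One issue is left open. When $F$ has degree at least three, we do not construct the infinite system from singular initial laws. In that case our theorems apply to every solution satisfying a crude polynomial bound, and unconditionally to periodic systems whose period is a large power of $N$. For quadratic $F$, we do construct the infinite system.

### 1.1. Background

For quadratic $U$ on the torus, universality was proved in [HQ] and extended in [HX, Y0], among other works. For general $U$ and stationary data it was proved in [DGP], using energy solutions [GJ, GP].

Out of equilibrium, the closest works besides [Y1] are [Y2] and [Y3]. The paper [Y2] treats a related model on the torus, with convex $U$ and linear $F$. It allows relative entropy $N^{3/4-}$, conditionally on a Hölder bound for the solution at all times. The recent half-space result [Y3] keeps a polynomial bound on the density. None of these three admits deterministic data. For $F=0$, see [CY] on fluctuations and [AD] on large-scale regularity with convex $U$.

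Several of our tools come from elsewhere. The approximate Cole–Hopf transform and the classification of its errors follow [BG, DT, Y1]. Entropy production in nested windows is Fritz's localization [Fr] of [GPV]. The multiscale replacement goes back to [GJ], and versions that need no spectral gap appear in [GJS, JM]. We also use Föllmer's drift [Fö], the classical Stein kernel, and the positivity argument of [MF]. The new ingredients are the block variables (6.2) and the resulting estimates, Propositions 4.4 and 4.5, which are controlled by the oscillation of the height.

## 2. Main results

We study the model of [Y1]. Let $\mathbf b_{\cdot,x}$ be independent standard Brownian motions, independent of the initial data. Put $\phi_x=N^{1/2}(\mathbf j^N_x-\mathbf j^N_{x-1})$ and $u_x=U'(\phi_x)$. The equation is
$$d\mathbf j^N_{t,x}=N^{3/2}(u_{x+1}-u_x)\,dt+NF_x\,dt+\sqrt2N^{1/2}\,d\mathbf b_{t,x}, \tag{2.1}$$
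$$F_x=\sum_{k=2}^d\tilde\beta_k\sum_{y=x-k}^{x}u_{y+1}\cdots u_{y+k}. \tag{2.2}$$
The degree $d\ge2$ and the real coefficients $\tilde\beta_k$ are fixed, with $\beta_2:=3\tilde\beta_2\neq0$.

**Assumption 2.1.** The potential is smooth, and $U=U_1+U_2$ with $C_U^{-1}\le U_1''\le C_U$ and with $U_2,U_2''$ bounded. Moreover, $e^{-U}$ is a probability density of mean zero.

Let $\langle\cdot\rangle_\upsilon$ be the expectation under which the $\phi_x$ are i.i.d. with density proportional to $e^{-U(\phi)+\upsilon\phi}$. Write $\mathbb P^0$ for this law at $\upsilon=0$. Set
$$\alpha=\langle\phi_0^2\rangle_0^{-1},\qquad\beta=\beta_2\alpha^2,\qquad\lambda=\beta_2\alpha,\qquad\mathbf Z^N_{t,x}=\exp\Big(\lambda\mathbf j^N_{t,x}-\frac{\lambda^4t}{12\alpha}\Big). \tag{2.3}$$
The renormalization agrees with that of [Y1], since $\langle u_0\phi_0^3\rangle_0=3/\alpha$.

### 2.1. Precise statements

Throughout, $\kappa\in(0,1/20]$ and $\gamma=c(d)\kappa$, where $c(d)>0$ is a small constant depending only on $d$.

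**Definition 2.2.** A profile $\mathbf j$ is *$\kappa$-regular* on an interval if, for $x,y$ in that interval,
$$|\mathbf j_x-\mathbf j_y|\le N^{\gamma-1/2}\ \text{ when }|x-y|=1,\qquad|\mathbf j_x-\mathbf j_y|\le N^{-\kappa}\ \text{ when }|x-y|\le N^{19/20}. \tag{2.4}$$

**Assumption 2.3.** For some $\kappa$, some $D_0$ and some integers $N^4\le R_N\le N^{D_0}$, the profile $\mathbf j^N_0$ is $\kappa$-regular on $[-R_N,R_N]$ with probability $1-o(1)$.

The drift in (2.1) is not globally Lipschitz, so we must specify a class of solutions.

**Definition 2.4.** A *tempered solution* is a continuous adapted process that solves (2.1) for $|x|\le R_N$ and satisfies, with probability $1-o(1)$,
$$\sup_{t\le1}\max_{|x|\le R_N}|\phi_{t,x}|^{d-1}\le N^{-3}R_N. \tag{2.5}$$
The *periodic solution* solves (2.1) on $\mathbb Z/4R_N\mathbb Z$, using the Brownian motions indexed by $(-2R_N,2R_N]$. Its initial data is $\mathbf j_0^N|_{[-R_N,R_N]}$, reflected evenly about $\pm R_N$.

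**Proposition 2.5.** Under Assumptions 2.1 and 2.3, the following hold.

1. The periodic solution is tempered.
2. If $d=2$, $\sup_x\mathbb E\phi_{0,x}^2\le N$ and $R_N\ge N^9$, then for large $N$ the system (2.1) has a solution on all of $\mathbb Z$, and it is tempered.
3. If the initial slopes have relative entropy at most $N^{D_1}$ with respect to $\mathbb P^0$, and $R_N$ exceeds a power of $N$ depending on $D_1$ and $d$, then the solution on $\mathbb Z$ used in [Y1] is tempered.

#### 2.1.1. Continuous initial data

Functions on the lattice are extended by linear interpolation.

**Theorem 2.6.** Let Assumptions 2.1 and 2.3 hold, and let $\mathbf j^N$ be tempered. Suppose that:

1. for some $A>0$, the variables $\max_{|x|\le R_N}e^{-A|x|/N}\mathbf Z^N_{0,x}$ are tight;
2. $\mathbf Z^N_{0,NX}\to\mathbf Z_{0,X}$ locally uniformly in probability.

Then there is a coupling with the solution $\mathbf Z$ of (1.2) started from $\mathbf Z_0$ such that $\mathbf Z^N_{t,NX}\to\mathbf Z_{t,X}$ locally uniformly on $[0,1]\times\mathbb R$, in probability.

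**Example 2.7.** The flat profile $\mathbf j_0^N\equiv0$ is allowed. More generally, let $h$ be continuous with at most linear growth. Then the deterministic data $\mathbf j^N_{0,x}=\inf_Y\{h(Y)+N^{1/40}|x/N-Y|\}$ are allowed, and they converge to $h$. Centered i.i.d. slopes with all moments finite also satisfy Assumption 2.3.

Next take $\kappa=1/100$. Under $\mathbb P^0$ the slopes are sub-Gaussian, so (2.4) fails on a given polynomial box with probability at most $\exp(-cN^{2\gamma})$. By the entropy inequality, every law with relative entropy at most $N^\gamma$ satisfies Assumption 2.3. This includes the data of [Y1], whose entropy is $O(\log N)$. The moment bounds assumed there give hypothesis 1 by Kolmogorov's criterion. Hence Theorem 2.6 and Proposition 2.5(3) imply the main theorem of [Y1].

#### 2.1.2. Wedge-type initial data

**Theorem 2.8.** Let Assumptions 2.1 and 2.3 hold, and let $\mathbf j^N$ be tempered. Put $\mathsf m_N=N^{-1}\sum_{|x|\le R_N}\mathbf Z^N_{0,x}\delta_{x/N}$. Suppose that $\int e^{-A|X|}d\mathsf m_N$ is tight for some $A>0$, and that $\mathsf m_N$ converges vaguely in probability to a measure $\mathbf Z_0$. Then the conclusion of Theorem 2.6 holds on $(0,1]\times\mathbb R$.

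For example, the deterministic wedge $\mathbf Z^N_{0,x}=\frac12N^\vartheta\exp(-N^{\vartheta-1}|x|)$ with $0<\vartheta<1/20$ gives the narrow-wedge solution.

#### 2.1.3. A quantitative comparison

Both theorems follow from a comparison with the lattice SHE
$$d\mathbf Q^N_{t,x}=\alpha N^2\Delta\mathbf Q^N_{t,x}\,dt+\sqrt2\lambda N^{1/2}\mathbf Q^N_{t,x}\,d\mathbf b_{t,x},\qquad\mathbf Q^N_0=\mathbf Z^N_0. \tag{2.6}$$

**Theorem 2.9.** Let Assumption 2.1 hold, and fix $\kappa,D_0,D$. Consider (2.1) and (2.6) on $\mathbb Z/L\mathbb Z$, where $N^2\le L\le N^{D_0}$. For large $N$, uniformly over deterministic $\kappa$-regular periodic data,
$$\mathbb P\Big(\sup_{t\le1}\max_x|\log\mathbf Z^N_{t,x}-\log\mathbf Q^N_{t,x}|>N^{-\kappa/3}\Big)\le N^{-D}.$$

### 2.2. Plan for the paper

Section 3 describes the ideas. Section 4 states the ingredients and deduces the theorems from them. The remaining sections prove the ingredients.

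### 2.3. Notation

We take $N$ large and put
$$\varepsilon=N^{-1/2},\quad a=\lambda\varepsilon,\quad\mu=N^{-\kappa/64},\quad K=N^{2\gamma},\quad\Theta=\mu^{31}N^{1/2},\quad\ell_*=\lfloor N^{19/20}\rfloor.$$
Note that $\ell_*\le\Theta^2$ and $\Theta/\ell_*\ge\varepsilon$. We write $\nabla f_x=f_x-f_{x-1}$, and $\Delta$ is the discrete Laplacian.

The relation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the model, on $\kappa$, and on fixed exponents such as $D_0,D,p$. The relation $X\preceq Y$ means $X\lesssim K^{C'}Y$, where *$C'$ depends only on $d$*. In particular $\log N\preceq1$. We choose $c(d)$ so small that every such power $K^{C'}$ below is at most $\mu^{-1/2}$.

An event has *overwhelming probability* if it fails with probability $O(N^{-D})$ for every $D$.

## 3. Heuristics behind Theorem 2.9

This section is not used in the proofs.

Speed time up by $N^2$ and multiply heights by $N^{1/2}$. Suppose that the height oscillates by at most $\Theta$ in a window of length $r$. The mean slope is then $O(\Theta/r)$. After the diffusive time $r^2$, the entropy in the window should therefore be of order $\Theta^2/r$, whatever the initial law was. So *an oscillation bound produces local equilibrium*.

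Conversely, local equilibrium makes the errors in the Cole–Hopf equation small. These errors are superlinear in the oscillation, so the comparison with the SHE returns a better oscillation bound than the one we assumed. This closes a bootstrap.

There are three difficulties. First, entropy estimates control only expectations, while the bootstrap needs a union bound. We therefore prove them under the law *conditioned on a bad event*, which costs only $O(\log N)$ in entropy. Second, block averages of $u$ are not controlled by height increments. We replace them by variables $\hat u_B$ that obey the same integration by parts formula and are so controlled. Third, the nonlinearity requires a pointwise slope bound, which we get from deterministic parabolic estimates.

## 4. Proof outlines for the main results

We work in the setting of Theorem 2.9 and view functions on the torus as periodic functions on $\mathbb Z$. *Non-bold processes run in microscopic time* $t\in[0,N^2]$. Thus $\eta_t=N^{1/2}\mathbf j^N_{t/N^2}$ and $\phi=\nabla\eta$ satisfy
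$$d\eta_x=(u_{x+1}-u_x+\varepsilon F_x)\,dt+\sqrt2\,db_x, \tag{4.1}$$
$$Z_x=e^{a\eta_x-a^4t/(12\alpha)},\qquad dQ_x=\alpha\Delta Q_x\,dt+\sqrt2aQ_x\,db_x.$$
The sum $\sum_xF_x(u_x-u_{x+1})$ over the torus telescopes to zero. Hence $\sum_xU(\phi_x)$ has drift bounded above, and (4.1) has a global strong solution.

Let $p_t$ be the kernel of $e^{\alpha t\Delta}$ on $\mathbb Z$. Put $w_t=p_t*Z_0$ and $Y=Q/w$. The second bound in (2.4) is preserved by convolution, so
$$|\log w_{t,x}-\log w_{t,y}|\le\delta\lceil|x-y|/\ell_*\rceil,\qquad\delta:=|\lambda|\mu^{64}. \tag{4.2}$$

### 4.1. Step 1: the Cole–Hopf equation

**Definition 4.1.** Let $\mathcal P$ consist of the finite sums of products $\prod_{k=1}^{2d}g_k(\phi_k)$, with each $g_k$ smooth and of polynomial growth. A function $q\in\mathcal P$ has *order $n$* if $\langle q\rangle_\upsilon=O(|\upsilon|^n)$ as $\upsilon\to0$. We write $q_x=q(\phi_{x+1},\dots,\phi_{x+2d})$.

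**Proposition 4.2.** We have
$$dZ_x=\alpha\Delta Z_x\,dt+\sqrt2aZ_x\,db_x+\big(\nabla(Z\mathfrak g)_x+Z_{x-d}\mathfrak r_{x-d}\big)dt, \tag{4.3}$$
where, whenever $\max|\phi|\le K$,
$$|\mathfrak g-a\mathfrak g^{(2)}-a^2\mathfrak g^{(1)}|\preceq\varepsilon^3,\qquad|\mathfrak r-a^2\mathfrak r^{(3)}-a^3\mathfrak r^{(2)}-a^4\mathfrak r^{(1)}|\preceq\varepsilon^5.$$
The functions $\mathfrak g^{(n)},\mathfrak r^{(n)}\in\mathcal P$ have order $n$. They are polynomials in the $\phi_k$ and $u_k$ of degree at most $d+2$, independent of $N$.

### 4.2. Step 2: local equilibrium from a priori bounds

Let $\tau$ be the first time, capped at $N^2$, at which one of the following fails:
$$\max_x|\phi_x|<K,\qquad\max_{|x-y|\le\ell_*}|\eta_x-\eta_y|<\Theta,\qquad\max_x|\log(Z_x/w_x)|<\log K. \tag{4.4}$$

**Definition 4.3.** Fix $D$. A *$t$-conditioning* is a measure $\mathbb P_{\mathcal A}=\mathbb P(\cdot\,|\,\mathcal A)$, where the event $\mathcal A\subseteq\{\tau\ge t\}$ is determined by time $t$ and has probability at least $N^{-D}$. For $s\le t$ and an interior point $z$ of a discrete interval $\Lambda$, put
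$$\iota_z^\Lambda(s)=\sup\Big\{\mathbb E_{\mathcal A}\Big[(u_z-u_{z+1})G-\frac{\partial G}{\partial\eta_z}\Big]:\ G\in C^1(\mathbb R^\Lambda),\ \mathbb E_{\mathcal A}G^2\le1\Big\},$$
with everything evaluated at time $s$. The *local Fisher information* is $I_\Lambda=\sum_z(\iota_z^\Lambda)^2$, summed over interior points. Both quantities increase with $\Lambda$.

The next two estimates are uniform over $t$-conditionings.

**Proposition 4.4.** Let $r\in[N^{1/4},\ell_*]$ be an integer, let $|\Lambda|\le3r$, and let $r^2\le t_1\le t_2\le\min(t,t_1+r^2)$. Then
$$\int_{t_1}^{t_2}I_\Lambda(s)\,ds\preceq\Theta^2(r^{-1}+\varepsilon).$$

**Proposition 4.5.** Let $\ell\in[N^{1/4},\ell_*]$ be an integer, and let $[y,y+\ell+1]\subseteq\Lambda$. Put $\theta=\Theta/\ell$ and $i_y=\sum_{k=1}^\ell k^{-1}(\iota^\Lambda_{y+k})^2$. If $q$ is one of the functions $\mathfrak g^{(n)},\mathfrak r^{(n)}$, then at every time $s\le t$,
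$$|\mathbb E_{\mathcal A}[Z_yq_y]|\preceq w_y\,\theta^{n-2}(\theta^2+\ell^2i_y).$$

### 4.3. Step 3: improving the a priori bounds

**Proposition 4.6.** For each $p\ge2$, uniformly in $t$ and $x$, we have $\|\mathbf 1_{t\le\tau}(Z_{t,x}-Q_{t,x})/w_{t,x}\|_{L^p}\preceq\mu^{32}$.

**Proposition 4.7.** With overwhelming probability, $|\phi_{t,x}|\le N^\gamma+C\log^3N$ for all $t\le\tau$ and all $x$.

**Lemma 4.8.** For $p\ge2$, $|x-x'|\le\ell_*$ and $r\ge0$,
$$\|Y_{t,x}-1\|_{L^p}\lesssim(t/N^2)^{1/4},\qquad\|Y_{t,x}-Y_{t,x'}\|_{L^p}\preceq\mu^{32},\qquad\mathbb P(Y_{t,x}\le e^{-r})\lesssim e^{-cr^2}.$$

### 4.4. Step 4: passing to the line

**Lemma 4.9.** Let $R\ge N^4$. Suppose that two solutions of (2.1) on $[-R,R]$ have the same noise and initial data there, and that both satisfy (2.5) with $R$ in place of $R_N$. Then they differ by at most $e^{-R}$ for $t\le1$ and $|x|\le R/2$.

**Lemma 4.10.** Let $\mathbf Q^N$ solve (2.6) with period $4R_N$, deterministic positive data, and
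$$\mathbf b_{t,x}=N^{1/2}\xi\big([0,t]\times[x/N,(x+1)/N)\big). \tag{4.5}$$
Suppose that the measures $N^{-1}\sum_{x\in\mathbb Z}\mathbf Q^N_{0,x}\delta_{x/N}$ converge vaguely to $\mathbf Z_0$ and have bounded integrals against $e^{-A|X|}$. Then $\mathbf Q^N_{t,NX}\to\mathbf Z_{t,X}$ locally uniformly on $(0,1]\times\mathbb R$, in probability. If also $\mathbf Q^N_{0,NX}\lesssim e^{A|X|}$ and these functions converge locally uniformly, the same holds on $[0,1]\times\mathbb R$.

### 4.5. Proofs of the main theorems

*Proof of Theorem 2.9.* Apply Markov's inequality with large $p$ and a union bound to Proposition 4.6 and Lemma 4.8. With overwhelming probability, at all times in the grid $N^{-10}\mathbb Z\cap[0,N^2]$ and for all $|x-x'|\le\ell_*$,
$$K^{-1/2}\le Y_x\le K^{1/2},\qquad|Y_x-Y_{x'}|\preceq\mu^{32},\qquad\mathbf 1_{t\le\tau}|Z_x-Q_x|/w_x\preceq\mu^{32}.$$
We may also assume the conclusion of Proposition 4.7, and that each $b_x$ oscillates by at most $N^{-4}$ between consecutive grid times.

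At grid times $t\le\tau$, it follows that $|\log(Z/Q)|\preceq\mu^{32}$ and $|\log(Z/w)|\le\frac12\log K+1$. With (4.2), it also follows that $|\eta_x-\eta_{x'}|\preceq\mu^{32}N^{1/2}=\mu\Theta$. Hence $|\eta_x-\eta_{x'}|\le\Theta/2$.

Between the last such grid time and $\tau$, the quantities $\eta_x$ and $\log w_x$ move by at most $N^{-3}$. So all three strict inequalities in (4.4) hold at time $\tau$. This forces $\tau=N^2$.

Finally, $d\log Q_x\ge-(2\alpha+a^2)\,dt+\sqrt2a\,db_x$. Up to an error $N^{-3}$, the value $\log Q_{t,x}$ is therefore at least its value at the preceding grid time and at most its value at the next one. Thus $|\log(Z/Q)|\preceq\mu^{32}=N^{-\kappa/2}$ at all times. ∎

*Proof of Theorems 2.6 and 2.8.* Couple the noises by (4.5). Even reflection preserves (2.4), and it preserves the growth hypotheses up to a constant. Conditionally on the initial data, Theorem 2.9 therefore applies to the periodic solution. Its slopes are at most $K$ with probability $1-o(1)$, which proves Proposition 2.5(1).

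By Lemma 4.9, every tempered solution then satisfies $|\log\mathbf Z^N-\log\mathbf Q^N|\le2N^{-\kappa/3}$ for $t\le1$ and $|x|\le R_N/2$, with probability $1-o(1)$. For deterministic data, Lemma 4.10 completes the proof. For random data, pass to subsequences along which the data converge almost surely, restrict to the event that the tight variable is at most a large constant, and apply Lemma 4.10 conditionally. ∎

### 4.6. Outline of the rest of the paper

Section 5 proves Proposition 4.2. Section 6 proves Propositions 4.4 and 4.5. Sections 7 and 8 prove Propositions 4.6 and 4.7. The appendix contains Lemmas 4.8–4.10 and the rest of Proposition 2.5.

## 5. Proof of Proposition 4.2

By Itô's formula, the drift of $Z_x$ is $Z_x[a(u_{x+1}-u_x)+a^2+a^2F_x/\lambda-a^4/(12\alpha)]$. Since $Z_x=Z_{x-1}e^{a\phi_x}$, the identity (4.3) holds with
$$\mathfrak g=au_1-\alpha(e^{a\phi_1}-1)+\tfrac{a^2}2,$$
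$$\mathfrak r=e^{a(\phi_1+\dots+\phi_{d-1})}\Big[au_d(1-e^{a\phi_d})+\tfrac{a^2}2(1+e^{a\phi_d})\Big]+e^{a(\phi_1+\dots+\phi_d)}\Big[\tfrac{a^2}\lambda F_d-\tfrac{a^4}{12\alpha}\Big].$$
Define $\mathfrak g^{(n)}$ and $\mathfrak r^{(n)}$ by Taylor expansion in $a$. The remainder bounds hold because $|a|K\le1$. The functions $\mathfrak g^{(2)}=u_1-\alpha\phi_1$ and $\mathfrak g^{(1)}=\frac12(1-\alpha\phi_1^2)$ have the stated orders, since $\langle u\rangle_\upsilon=\upsilon$ and $\langle\phi\rangle_\upsilon=\upsilon/\alpha+O(\upsilon^2)$.

For $\mathfrak r$, put $\varrho=|a|+|\upsilon|$ and $M=\langle e^{a\phi}\rangle_\upsilon$. Then
$$M-1=\tfrac a\alpha(\upsilon+\tfrac a2)+O(|a|\varrho^2),\qquad\langle ue^{a\phi}\rangle_\upsilon=(\upsilon+a)M.$$
The first term of $\mathfrak r$ thus has mean
$$-a(\upsilon+\tfrac a2)(M-1)M^{d-1}=-\tfrac{a^2}\alpha(\upsilon+\tfrac a2)^2+O(a^2\varrho^3).$$
Up to $O(a^2\varrho^3)$, the second has mean
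$$\tfrac{a^2\beta_2}{3\lambda}\big[\upsilon^2+\upsilon(\upsilon+a)+(\upsilon+a)^2\big]-\tfrac{a^4}{12\alpha}=\tfrac{a^2}\alpha(\upsilon+\tfrac a2)^2.$$
So the analytic function $a^{-2}\langle\mathfrak r\rangle_\upsilon$ is $O(\varrho^3)$. Its coefficient of $a^k$ is therefore $O(|\upsilon|^{3-k})$ for $k=0,1,2$. ∎

## 6. Stochastic estimates

Fix a $t$-conditioning. In this section we write $\mathbb E$ for $\mathbb E_{\mathcal A}$ and $\|\cdot\|$ for its $L^2$ norm. The non-strict versions of (4.4) hold almost surely on $[0,t]$.

### 6.1. Integration by parts

On a window $\Lambda$, take as coordinates the leftmost height and the slopes. Put $\partial_y=\partial/\partial\phi_y$ and $\partial_y^*=u_y-\partial_y$. At interior points, $\partial/\partial\eta_z=\partial_z-\partial_{z+1}$.

Suppose that $V_{y_1},\dots,V_{y_2}\in C^1(\mathbb R^\Lambda)$ sum to zero. Then $\sum_y\partial_y^*V_y=\sum_{z<y_2}(\partial_z^*-\partial_{z+1}^*)(V_{y_1}+\dots+V_z)$, so
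$$\Big|\mathbb E\sum_y\partial_y^*V_y\Big|\le\Big\|\sum_y|V_y|\Big\|\sum_{z=y_1}^{y_2-1}\iota_z^\Lambda. \tag{6.1}$$

For a smooth function $g$ of one slope with $\langle g\rangle_0=0$, put
$$\mathsf Sg(\phi)=e^{U(\phi)}\int_\phi^\infty ge^{-U}=-e^{U(\phi)}\int_{-\infty}^\phi ge^{-U}.$$
Then $\partial^*\mathsf Sg=g$. The function $U_2'$ is bounded by interpolation, so $U'(\phi)/\phi\asymp1$ for large $|\phi|$. Hence $\mathsf S$ preserves any polynomial growth bound. For the same reason, the Stein kernel $\mathsf s=\mathsf S(\mathrm{id})$ satisfies $\mathsf s\asymp1$. From $\mathsf s'=u\mathsf s-\phi$ we get $|\mathsf s'|\lesssim1+|\phi|$ and $|\mathsf s''|\lesssim1+\phi^2$.

For an interval $B$, put $\mathsf s_y=\mathsf s(\phi_y)$ and $S_B=\sum_{y\in B}\mathsf s_y$. Define
$$\partial_B=\sum_{y\in B}\frac{\mathsf s_y}{S_B}\partial_y,\qquad\hat u_B=\sum_{y\in B}\partial_y^*\Big(\frac{\mathsf s_y}{S_B}\Big)=\frac{\sum_B\phi_y}{S_B}+\frac{\sum_B\mathsf s_y\mathsf s_y'}{S_B^2}. \tag{6.2}$$
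For $B=\{y\}$, these are $\partial_y$ and $u_y$. The sum $\sum_B\phi_y$ is a height increment. So for $|B|\le\ell_*$, the bounds (4.4) give
$$|\hat u_B|\lesssim\min(K,\Theta/|B|),\qquad|\partial_B\hat u_B|\lesssim K^2/|B|. \tag{6.3}$$
Taking $V_y=G\mathsf s_y(\mathbf 1_B(y)/S_B-\mathbf 1_{B'}(y)/S_{B'})$ in (6.1) yields
$$\big|\mathbb E[(\hat u_B-\hat u_{B'})G-(\partial_B-\partial_{B'})G]\big|\le2\|G\|\sum_z\iota_z^\Lambda. \tag{6.4}$$
Here $z$ ranges over $\min(B\cup B')\le z<\max(B\cup B')$. The vector field $\partial_B-\partial_{B'}$ moves only the heights at these $z$.

We record two consequences, both with $B=\{y\}$ and $B'=(y,y+k]$ for some $k\le\ell_*$. First, if $G$ depends only on the $\eta_z$ with $z<y$, then
$$|\mathbb E[u_yG]|\lesssim\|G\|\Big(\frac\Theta k+\sum_{z=y}^{y+k-1}\iota_z^\Lambda\Big). \tag{6.5}$$
This extends to $G\in L^2$ by density. Its mirror image, with $B'=[y-k,y)$, holds when $G$ depends only on the $\eta_z$ with $z\ge y$.

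Second, take $G=\phi_y$ and then $G=\mathsf s_y\hat u_{B'}$. Up to errors $O(K\sum_z\iota_z^\Lambda)$, we get
$$\mathbb E[\phi_yu_y-1]\approx\mathbb E[\phi_y\hat u_{B'}]\approx\mathbb E[\mathsf s_y\hat u_{B'}^2-\mathsf s_y\partial_{B'}\hat u_{B'}].$$
Dropping the square gives the one-sided bound
$$\mathbb E[1-\phi_yu_y]\preceq k^{-1}+\sum_{z=y}^{y+k-1}\iota_z^\Lambda. \tag{6.6}$$

### 6.2. Proof of Proposition 4.5

Write $i=i_y$. By Cauchy–Schwarz, $\iota^\Lambda_{y+1}+\dots+\iota^\Lambda_{y+k}\le k\sqrt i$ for $k\le\ell$. Let $J$ be maximal with $2d+2^J\le\ell$. For $1\le j\le J$, put $B_j=y+2d+[2^{j-1},2^j)$ and $\hat u_j=\hat u_{B_j}$. The function $G=Z_y/(Kw_y)$ is at most $1$ and does not depend on the slopes to the right of $y$.

*Factorization.* Let $q^k\in\mathcal P$ be obtained by applying $\mathsf S$, in the variable $\phi_k$, to $\langle q\,|\,\phi_1,\dots,\phi_k\rangle_0-\langle q\,|\,\phi_1,\dots,\phi_{k-1}\rangle_0$. Then $q=\sum_k\partial_k^*q^k$. The function $\tilde q=\sum_kq^k$ satisfies $\langle q\rangle_\upsilon=\upsilon\langle\tilde q\rangle_\upsilon$, so it has order $n-1$.

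Apply (6.1) with $V_{y+k}=Gq^k_y$ for $k\le2d$ and $V_z=-G\tilde q_y\mathsf s_z/S_{B_1}$ for $z\in B_1$. This gives $|\mathbb E[G(q_y-\tilde q_y\hat u_1)]|\preceq\sqrt i$. Repeat with $G\hat u_1$, $\tilde q$ and $B_2$, and continue for $n$ steps in total. We obtain $f\in\mathcal P$ with $|f_y|\preceq1$ and
$$|\mathbb E[G(q_y-f_y\Pi_1)]|\preceq\sqrt i,\qquad\Pi_j:=\hat u_j\cdots\hat u_{j+n-1}. \tag{6.7}$$

*Fourth moments.* Put $X_j=\|\hat u_j^2\|$. For $j<J$, apply (6.4) to $B_j$, $B_J$ and the function $\hat u_j^3$. By (6.3), we have $|\hat u_J|\lesssim\theta$ and $\|\hat u_j^3\|\lesssim2^{-j}\Theta X_j$. Therefore
$$X_j^2\preceq\theta X_j^{3/2}+2^{-j}X_j+2^{-j}\Theta X_j\,\ell\sqrt i.$$
It follows that
$$X_j\preceq\theta^2+2^{-j}(1+\Theta\ell\sqrt i). \tag{6.8}$$
For $j=J$, this is immediate from (6.3).

*Telescoping.* We have $\Pi_j-\Pi_{j+1}=(\hat u_j-\hat u_{j+n})\hat u_{j+1}\cdots\hat u_{j+n-1}$. The blocks are disjoint, so (6.4) has no derivative term and gives
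$$|\mathbb E[Gf_y(\Pi_j-\Pi_{j+1})]|\preceq2^j\sqrt i\,\|\hat u_{j+1}\cdots\hat u_{j+n-1}\|.$$
The right side is $\preceq\ell\sqrt i$ if $n=1$. It is $\preceq\Theta\sqrt i=\theta\ell\sqrt i$ if $n=2$, by (6.3). It is $\preceq\theta^2\ell\sqrt i+\sqrt i+\theta\ell^2i$ if $n=3$, by (6.8).

Since $\ell\le\Theta^2$, we have $1\le\theta^{n-1}\ell$. So each of these errors, and the error in (6.7), is $\preceq\theta^{n-2}(\theta^2+\ell^2i)$. Sum over the $O(\log N)$ scales and use $|\Pi_{J-n+1}|\lesssim\theta^n$. ∎

### 6.3. Proof of Proposition 4.4

Föllmer's theorem [Fö] states that a law with relative entropy $H<\infty$ with respect to Wiener measure is that of a Brownian motion plus an adapted drift of expected energy $2H$. Thus $db=d\tilde b+v\,ds$ under $\mathbb P_{\mathcal A}$, where $\tilde b$ is a Brownian motion and
$$\int_0^t\mathsf v\,ds\le2D\log N,\qquad\mathsf v:=\sum_z\|v_z\|^2. \tag{6.9}$$

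Put $\Lambda_n=[-n,n]$ and $I_n=I_{\Lambda_n}$. By translation, assume $\Lambda\subseteq\Lambda_{2r}$. Set
$$\ell=\lfloor r/\log N\rfloor,\qquad\theta=\Theta/\ell,\qquad W=r+\varepsilon K^dr^2,\qquad n_*=\lfloor N^{3/2}\rfloor.$$
Then $n_*/W\ge N^{1/20}$ and $W\theta^2\ge\log N$, and $\Lambda_{2n_*}$ embeds in the torus. Also put
$$\iota_z=\iota_z^{\Lambda_{|z|+4\ell}},\qquad g_n=\theta+\sum_{n-d\le|z|\le n+2\ell}\iota_z.$$

*The entropy balance.* We apply Lemma A.2 to the heights in $\Lambda_n$, for $n\le2n_*$. Let $\rho$ be their density and $\chi$ their score. Put
$$\mathcal U=\sum_{-n<y\le n}U(\phi_y),\qquad H_n=\mathbb E[\log\rho+\mathcal U],\qquad\sigma_z=\chi_z+\partial\mathcal U/\partial\eta_z.$$
Then $\|\sigma_z\|=\iota_z^{\Lambda_n}$ for $|z|<n$.

By (4.4), each height lies in a deterministic interval of length at most $N$. Together with (A.4) for $h=1/N$, this gives $|\mathbb E\log\rho|\lesssim(n+1)\log N$ at times $s\ge1$. Using (A.5) as well, we get the crude bounds
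$$|H_0|\lesssim\log N,\qquad|H_n|\le N^C,\qquad\int_1^tI_{2n_*}\,ds\le N^C. \tag{6.10}$$
Combining (A.5) with Itô's formula for $\mathcal U$, we find that for almost every time
$$H_n'=-I_n-\mathbb E[\sigma_n(\sigma_n-u_{n+1})]-\mathbb E[\sigma_{-n}(\sigma_{-n}+u_{-n})]+\sum_{|z|\le n}\mathbb E[(\varepsilon F_z+\sqrt2v_z)\sigma_z]. \tag{6.11}$$

*The boundary scores.* For $G\in C^1(\mathbb R^{\Lambda_n})$ and $n\geq1$,
$$|\mathbb E[(\sigma_n-u_{n+1})G]|=|\mathbb E[(u_n-u_{n+1})G-\partial G/\partial\eta_n]|\le\iota_n\|G\|.$$
By (6.5) with $k=\ell$, we also have $|\mathbb E[u_{n+1}G]|\lesssim g_n\|G\|$. The left endpoint is symmetric. Hence $\|\sigma_{\pm n}\|\lesssim g_n$, and the two boundary terms in (6.11) are $O((\iota_n+\iota_{-n})g_n)$.

By [BE, HS], the measure $e^{-U}d\phi$ satisfies the log-Sobolev inequality $\langle f\log f\rangle_0\lesssim\langle|f'|^2/f\rangle_0$ for probability densities $f$. The difference $H_n-H_{n-1}$ is the sum of two conditional relative entropies, one for each added slope. The corresponding scores are conditional expectations of $\pm\sigma_{\pm n}$. Therefore
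$$0\le H_n-H_{n-1}\lesssim g_n^2. \tag{6.12}$$

*The nonlinear flux.* Let $n\ge r$. Fix $k\le d$ and put $P_y=u_{y+1}\cdots u_{y+k}$. The degree-$k$ part of $\sum_zF_z\sigma_z$ is a multiple of
$$\sum_yP_y\sum_{z\in[y,y+k]\cap\Lambda_n}\sigma_z.$$
The function $P_y$ is invariant under a common shift of $\eta_y,\dots,\eta_{y+k}$. So if $[y,y+k]\subseteq\Lambda_n$, the $y$-th term has expectation
$$\mathbb E\big[P_y(u_y\mathbf 1_{y>-n}-u_{y+k+1}\mathbf 1_{y+k<n})\big].$$
These expectations telescope to exactly zero.

If $y\le n<y+k$, the $y$-th term is $u_{y+k}G$, where $G$ depends only on heights to the left of $y+k$ and $\|G\|\lesssim K^{d-1}g_n$. By (6.5), its expectation is $O(K^{d-1}g_n^2)$. At the left endpoint, apply the mirror image of (6.5) to the factor $u_{y+1}$. Thus
$$H_n'\le-\tfrac12I_n+\mathsf v+C(\iota_n+\iota_{-n}+\|v_n\|+\|v_{-n}\|)g_n+C\varepsilon K^{d-1}g_n^2. \tag{6.13}$$

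*Averaging over windows.* Put
$$\mathcal H=\frac1W\sum_{n=r}^{n_*}e^{-n/W}H_n,\qquad\mathcal I=\frac1W\sum_{n=r}^{n_*}e^{-n/W}I_n,\qquad\mathcal N=e^{-n_*/2W}I_{2n_*}.$$
By (6.10), $\int_1^t\mathcal N\le1$. For $|z|\le n_*/2$, we have $\iota_z\le\iota_z^{\Lambda_n}$ for every $n\in[|z|+r,|z|+r+W]$. Consequently
$$\sum_{|z|\le n_*+2\ell}e^{-|z|/W}\iota_z^2\lesssim\mathcal I+\mathcal N,\qquad\sum_{n=1}^{n_*}e^{-n/W}g_n^2\lesssim W\theta^2+\ell^2(\mathcal I+\mathcal N).$$
With (6.10) and (6.12), this gives
$$-C\log N\le\mathcal H\lesssim W\theta^2+\ell^2(\mathcal I+\mathcal N). \tag{6.14}$$
Now average (6.13), using $xg_n\le\ell x^2+g_n^2/\ell$. Both $\ell/W$ and $\varepsilon K^{d-1}\ell^2/W$ are at most $1/\log N$, so
$$\mathcal H'\le-\tfrac14\mathcal I+C(\mathsf v+\mathcal N+W\theta^2/\ell^2). \tag{6.15}$$

By (6.14), we may replace $-\frac14\mathcal I$ in (6.15) by $-c\mathcal H/\ell^2$. Since $t_1\ge\ell^2\log^2N$, Gronwall's inequality from time $1$ gives
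$$\mathcal H(t_1)\lesssim N^Ce^{-c\log^2N}+W\theta^2\lesssim W\theta^2.$$
Integrating (6.15) over $[t_1,t_2]$ now yields
$$\int_{t_1}^{t_2}\mathcal I\,ds\lesssim W\theta^2\log^2N\preceq\Theta^2(r^{-1}+\varepsilon).$$
Finally, $I_\Lambda\le I_{2r}\lesssim\mathcal I$. ∎

## 7. Proof of Proposition 4.6

At very short times the diffusion has not yet homogenized. We treat those times by an energy estimate, and later times by Duhamel's formula. Put $t_{\rm in}=\mu^{48}N$.

### 7.1. Short times

**Lemma 7.1.** Fix $t\le t_{\rm in}$ and $x$. With overwhelming probability, $\mathbf 1_{t\le\tau}|\eta_{t,x}-\eta_{0,x}|\preceq\mu^{32}N^{1/2}$.

*Proof.* On the torus, put $\omega_y=e^{-\varepsilon\operatorname{dist}(x,y)}$ and $X_s=\varepsilon\sum_y\omega_y(\eta_{s,y}-\eta_{0,x})^2$. By (2.4), $X_0\lesssim\mu^{128}N$. Fix a $t$-conditioning and put $m(s)=\mathbb E_{\mathcal A}X_s$. Itô's formula, summation by parts and the bound $|\nabla\omega|\lesssim\varepsilon\omega$ give
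$$m'\le2\varepsilon\sum_y\omega_{y-1}\mathbb E_{\mathcal A}[1-\phi_yu_y]+C(\varepsilon K^d+\sqrt{\varepsilon\mathsf v})\sqrt m. \tag{7.1}$$

Let $r=\lfloor\mu^{48}N^{1/2}\rfloor\ge N^{9/20}$. Times $s\le r^2$ contribute $O(K^2r^2)$ to the integral of the first term. Cover the remaining space-time region by boxes of size $r\times r^2$, and apply (6.6) with $k=\lfloor N^{1/5}\rfloor$. By Proposition 4.4 and Cauchy–Schwarz, the time integral of $\sum_z\iota_z^\Lambda$ over an enlarged box is $\preceq r\Theta$. So these times contribute
$$\preceq N(k^{-1}+k\Theta/r^2)\lesssim N^{4/5}\le\mu^{96}N.$$

By (6.9), the coefficient of $\sqrt m$ in (7.1) has integral $\preceq\mu^{48}N^{1/2}$. Hence $\sup_{s\le t}m(s)\preceq\mu^{96}N$.

Now let $\Psi=K^{C_1}\mu^{32}N^{1/2}$ and $\mathcal A=\{\tau\ge t,\ |\eta_{t,x}-\eta_{0,x}|>\Psi\}$. On $\mathcal A$ the slopes are at most $K$, so
$$X_t\gtrsim\varepsilon\Psi^3/K=K^{3C_1-1}\mu^{96}N.$$
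If $\mathbb P(\mathcal A)\ge N^{-D}$, this contradicts the bound on $m$, provided $C_1$ is large in terms of $d$. ∎

### 7.2. Later times

The Duhamel error in (4.3) is
$$\mathcal E_{t,x}=\int_0^t\sum_{y\in\mathbb Z}Z_{s,y}\big[\nabla p_{t-s}(x-y)\,\mathfrak g_{s,y}+p_{t-s}(x-y-d)\,\mathfrak r_{s,y}\big]ds.$$

**Lemma 7.2.** Fix $t\ge t_{\rm in}$ and $x$. Then $\mathbf 1_{t\le\tau}|\mathcal E_{t,x}|/w_{t,x}$ is always $\preceq N$, and it is $\preceq\mu^{32}$ with overwhelming probability.

*Proof.* On $\{t\le\tau\}$, Lemma A.1(2) shows that the integrand, divided by $w_{t,x}$, is $\preceq\varepsilon^2+\varepsilon(t-s)^{-1/2}$ in absolute value. This proves the first claim. It also shows that times with $s\le\mu^{56}N$ or $t-s\le\mu^{64}N$ contribute $\preceq\mu^{32}$.

For the second claim, it suffices to prove that
$$|\mathbb E_{\mathcal A}\mathcal E_{t,x}|\preceq\mu^{32}w_{t,x}\quad\text{for every $t$-conditioning}. \tag{7.2}$$
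Indeed, for large $C_1$, neither event $\{\tau\ge t,\ \pm\mathcal E_{t,x}>K^{C_1}\mu^{32}w_{t,x}\}$ can then have probability $N^{-D}$ or more.

Start from $s_0=\mu^{56}N$. As long as $t-s_k>\mu^{64}N$, put
$$r_k=\Big\lfloor\min\big(\sqrt{s_k},\sqrt{(t-s_k)/2},\ell_*\big)\Big\rfloor,\qquad s_{k+1}=s_k+r_k^2.$$
There are $O(\log N)$ indices with $r_k<\ell_*$, and $O(N^{1/10})$ with $r_k=\ell_*$.

Fix $k$, and set
$$r=r_k,\qquad\underline r=\lfloor\mu^{28}N^{1/2}\rfloor,\qquad\ell=\lfloor r^{3/4}\underline r^{1/4}\rfloor,\qquad\theta=\Theta/\ell.$$
Partition $\mathbb Z$ into cells of length $r$. For each cell, let $\Lambda$ be its extension by $\ell+1$ sites to the right. Since $\theta\ge\varepsilon$, Propositions 4.2 and 4.5 give
$$|\mathbb E_{\mathcal A}Z_y\mathfrak g_y|\preceq\varepsilon w_y(\theta^2+\ell^2i_y),\qquad|\mathbb E_{\mathcal A}Z_y\mathfrak r_y|\preceq\varepsilon^2\theta w_y(\theta^2+\ell^2i_y).$$
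Proposition 4.4, applied at scale $\max(r,\underline r)$, gives for each cell
$$\int_{s_k}^{s_{k+1}}\sum_{y\in\text{cell}}(\theta^2+\ell^2i_y)\,ds\preceq r^3\theta^2+\ell^2\Theta^2/\underline r\lesssim r^3\theta^2.$$

We sum over cells with Lemma A.1(3). Note that $\theta\asymp\mu^{24}(\varepsilon r)^{-3/4}$. The contribution of $[s_k,s_{k+1}]$ to $|\mathbb E_{\mathcal A}\mathcal E_{t,x}|/w_{t,x}$ is therefore
$$\preceq\varepsilon^2r^2\theta^3+\varepsilon r\theta^2\asymp\mu^{72}(\varepsilon r)^{-1/4}+\mu^{48}(\varepsilon r)^{-1/2}.$$
Since $\varepsilon r\gtrsim\mu^{32}$, this is always $O(\mu^{32})$. When $r=\ell_*$, it is $O(\mu^{48}N^{-9/80})$. As $9/80>1/10$, summing over $k$ proves (7.2). ∎

### 7.3. Conclusion

Put $f(t)=\max_x\|\mathbf 1_{t\le\tau}(Z_{t,x}-Q_{t,x})/w_{t,x}\|_{L^p}^2$. For $t\le t_{\rm in}$, (4.2) gives $|w_{t,x}/Z_{0,x}-1|\lesssim\delta$. Lemma 7.1, the bound $Z/w\le K$ and Lemma 4.8 then give $f(t)\preceq\mu^{64}$.

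For $t\ge t_{\rm in}$, on the event $\{t\le\tau\}$ we have
$$(Z-Q)_{t,x}=\mathcal E_{t,x}+\sqrt2a\int_0^t\sum_yp_{t-s}(x-y)\mathbf 1_{s\le\tau}(Z-Q)_{s,y}\,db_{s,y}.$$
By Lemma 7.2 and (A.6), the function $f$ satisfies (A.7) with $f_0\preceq\mu^{64}$. Hence $f\preceq\mu^{64}$. ∎

## 8. Proof of Proposition 4.7

Let $dX=\Delta X\,dt+\sqrt2\,db$ with $X_0=0$. Each $\nabla X_{t,x}$ is a centered Gaussian of variance at most $1$. Use Gaussian tails on a fine time grid and the equation between grid times. This shows that $|\nabla X|\le\log N$ everywhere, with overwhelming probability. The rest of the argument is deterministic.

Up to time $\tau$, the function $\zeta=\eta-X$ solves
$$\dot\zeta_x=U_1'(\nabla\zeta_{x+1})-U_1'(\nabla\zeta_x)+g_{x+1}-g_x+\varepsilon F_x, \tag{8.1}$$
where $g=U'(\phi)-U_1'(\phi-\nabla X)-\nabla X$. We have $|g|\lesssim\log N$ and $|\varepsilon F|\lesssim\varepsilon K^d\le1/\Theta$.

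Say that a function has *type $(A,B)$* if its increment between any $x$ and $y$ is at most $A|x-y|+B$.

**Lemma 8.1.** Let $0<r\le\Theta$ and $s+r^2\le\tau$. If $\zeta_s$ has type $(A,B)$, then $\zeta_{s+r^2}$ has type $(A+CB/r,\ Cr\log^2N)$.

*Proof.* Let $\bar\zeta$ solve (8.1) without $g$ and $F$, starting from $\zeta_s$. Then $\partial_t\bar\zeta_x=c_{t,x}\Delta\bar\zeta_x$ with $c_{t,x}\in[C_U^{-1},C_U]$. So $\bar\zeta_{s+r^2,x}$ is the expectation of $\zeta_s$ at the endpoint of a walk from $x$, which runs backward in time and jumps in each direction at rate $c$.

Run two such walks from neighboring sites, independently until they meet and together afterwards. Their distance is a time-changed simple random walk absorbed at zero. It has mean $1$, and it is nonzero at the end with probability $O(1/r)$. Thus $|\nabla\bar\zeta_{s+r^2}|\le A+CB/r$.

The difference $e=\zeta-\bar\zeta$ solves $\dot e_x=J_{x+1}-J_x+\varepsilon F_x$, where $J=c'\nabla e+g$ and $c'\ge C_U^{-1}$. Put $\varsigma=r\log N$ and $\Phi=\sum_x\cosh(e_x/\varsigma)$, summed over the torus. We can write
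$$\nabla\sinh(e/\varsigma)_x=m_x\nabla e_x/\varsigma,\qquad0\le m_x\le\cosh(e_x/\varsigma)+\cosh(e_{x-1}/\varsigma).$$
Since $-J\nabla e\le C_Ug^2/4$, summation by parts gives
$$\Phi'\lesssim\Big(\frac{\log^2N}{\varsigma^2}+\frac1{\Theta\varsigma}\Big)\Phi\lesssim r^{-2}\Phi.$$
Hence $\Phi(s+r^2)\lesssim L$, and so $|e_{s+r^2}|\lesssim r\log^2N$. ∎

Fix $t\le\tau$ and put $T=\min(t,\Theta^2)$. If $T=t$, then $\zeta_{t-T}$ has type $(N^\gamma,0)$. Otherwise it has type $(1+\log N,\Theta)$, by (4.4).

If $T\le1$, one application of the lemma suffices. Otherwise split $[t-T,t]$ into consecutive intervals of lengths $T/2,T/4,\dots,T/2^n,T/2^n$, with $T/2^n\in[1/2,1]$. Each of the $O(\log N)$ applications of the lemma increases $A$ by $O(\log^2N)$, and the last leaves $B=O(\log^2N)$. Therefore $|\nabla\zeta_t|\le N^\gamma+C\log^3N$. Adding $\nabla X$ completes the proof. ∎

## Appendix A. General facts

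### A.1. Heat kernel estimates

For $s<t$, put $T=t-s$ and $\varsigma=T^{-1/2}+2\delta/\ell_*$. Let $\pi_s(y)=p_T(x-y)w_{s,y}/w_{t,x}$. This is a probability measure on $\mathbb Z$. Let $\bar\pi_s$ be its projection to the torus.

**Lemma A.1.**

1. We have $\max\bar\pi_s\lesssim s^{-1/2}+T^{-1/2}$.
2. We have $\sum_y|\nabla p_T(x-y)|w_{s,y}\lesssim\varsigma w_{t,x}$.
3. Let $r\le\ell_*$ and $2r^2\le T$, and partition $\mathbb Z$ into cells of length $r$. Then
$$\sum_{\rm cells}\ \sup_{y\in{\rm cell},\ s\le s'\le s+r^2}\big[p_{t-s'}(x-y-d)+r|\nabla p_{t-s'}(x-y)|\big]w_{s',y}\lesssim\frac{w_{t,x}}r.$$

*Proof.* The measure $\pi_s$ is a mixture of time-$T$ marginals of random walk bridges of duration $t$. Consider a bridge with displacement $n\ge0$, and let $k_\pm$ count its jumps in the two directions. The ratio of consecutive Poisson weights gives
$$\mathbb E\frac{(\alpha t)^2}{(k_-+1)(k_++1)}\le1.$$
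Hence $\mathbb E(k_++1)^{-1/2}\lesssim t^{-1/2}$.

Given $k_\pm$, the position at time $T$ is a difference of independent binomials. The first of them has atoms of size $O(((k_++1)sT/t^2)^{-1/2})$. By unimodality, its mass on a residue class modulo $L$ is at most twice its largest atom plus $1/L$. This proves (1).

The bridge bound just proved, together with $p_S(0)\gtrsim(1+S)^{-1/2}$, also gives
$$p_{T'}(n)\lesssim p_T(n)\qquad\text{for }T/2\le T'\le T. \tag{A.1}$$

Claim (2) is trivial for $T\le1$, so let $T\ge1$. By (4.2) and Jensen's inequality, $\pi_s(y)\lesssim p_T(x-y)\exp(C\varsigma\sqrt T+\varsigma|x-y|/2)$. Since $\varsigma^2T\ge1$, it follows that $\sum_y\pi_s(y)e^{\varsigma|x-y|/2}\le e^{C\varsigma^2T}$. Another use of Jensen's inequality gives
$$\sum_y\pi_s(y)e^{|x-y|/(2\varsigma T)}\lesssim1. \tag{A.2}$$
The identity $p_T(n-1)-p_T(n+1)=np_T(n)/(\alpha T)$ and unimodality imply
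$$|p_T(n\pm1)-p_T(n)|\lesssim T^{-1}(|n|+1)p_T(n). \tag{A.3}$$

Put $\Gamma(n)=(1+|n|/(\varsigma T))p_T(n)$. By (A.3), we have $|\nabla p_T|\lesssim\varsigma\Gamma$ and $|\nabla\Gamma|\lesssim\varsigma(1+|n|/(\varsigma T))^2p_T$. So (A.2) gives
$$\sum_y\Gamma(x-y)w_{s,y}\lesssim w_{t,x},\qquad\sum_y|\nabla\Gamma(x-y)|w_{s,y}\lesssim\varsigma w_{t,x}.$$
The first bound proves (2).

For (3), note that $r\varsigma\lesssim1$, and that $w_{s',y}\lesssim w_{s,y}$ by (4.2). By (A.1) and (A.3), the bracket is $\lesssim\Gamma(x-y-d)+\Gamma(x-y)$. On each cell, $w_s$ is constant up to a bounded factor, and $\max\Gamma\le r^{-1}\sum\Gamma+\sum|\nabla\Gamma|$. The last display now gives (3). ∎

### A.2. Entropy of an Itô process

The following is classical; compare [Fö].

**Lemma A.2.** Let $X$ be a bounded process in $\mathbb R^n$ with $dX=\mathsf f\,ds+\sqrt2\,dB$ and $\mathbb E\int_0^t|\mathsf f|^2<\infty$. For $s>0$, the variable $X_s$ has a density $\rho_s$. For $0<h\le s$, the quantity $\mathrm{Ent}(s)=\mathbb E\log\rho_s(X_s)$ satisfies
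$$\mathrm{Ent}(s)\le\tfrac14\mathbb E\int_{s-h}^s|\mathsf f|^2-\tfrac n2\log(4\pi h). \tag{A.4}$$
For almost every $s$, there is a square-integrable function $\chi_s$ of $X_s$, the score, with $\mathbb E[\chi_sG(X_s)]=-\mathbb E[\operatorname{grad}G(X_s)]$ for all $G\in C^1$. For $0<s_1<s_2\le t$,
$$\mathrm{Ent}(s_2)-\mathrm{Ent}(s_1)=\int_{s_1}^{s_2}\mathbb E[\mathsf f\cdot\chi-|\chi|^2]\,ds. \tag{A.5}$$

*Proof.* By Girsanov's theorem, the law of $X_s$ has relative entropy at most $\frac14\mathbb E\int_{s-h}^s|\mathsf f|^2$ with respect to the law of $X_{s-h}+\sqrt2(B_s-B_{s-h})$. The latter has density at most $(4\pi h)^{-n/2}$. This proves (A.4).

Add to $X$ an independent centered Gaussian vector of variance $\epsilon$, and call the result $X^\epsilon$. Its density is smooth and positive, with Gaussian tails. The Fokker–Planck equation therefore gives (A.5) for $X^\epsilon$ and its score $\chi^\epsilon$.

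As $\epsilon\to0$, the entropies converge, by convexity and lower semicontinuity. So $\int_{s_1}^{s_2}\mathbb E|\chi^\epsilon|^2$ stays bounded. Fatou's lemma and the Riesz representation theorem produce $\chi$, with $\int_{s_1}^{s_2}\mathbb E|\chi|^2<\infty$. Finally, $\chi_s^\epsilon=\mathbb E[\chi_s|X_s^\epsilon]\to\chi_s$ in $L^2$, and dominated convergence gives (A.5). ∎

### A.3. Proof of Lemma 4.8

We have $Y_{t,x}=1+\sqrt2a\int_0^t\sum_y\bar\pi_s(y)Y_{s,y}\,db_{s,y}$. For adapted $\Phi$, the Burkholder–Davis–Gundy (BDG) inequality and Lemma A.1(1) give
$$\Big\|a\int_0^t\sum_y\bar\pi_s\Phi\,db\Big\|_{L^p}^2\lesssim\frac1N\int_0^t\big(s^{-1/2}+(t-s)^{-1/2}\big)\max_y\|\Phi_{s,y}\|_{L^p}^2\,ds. \tag{A.6}$$
Suppose that a bounded function $f\ge0$ on $[0,N^2]$ satisfies
$$f(t)\le f_0+\frac CN\int_0^t\big(s^{-1/2}+(t-s)^{-1/2}\big)f(s)\,ds. \tag{A.7}$$
Then $f\lesssim f_0$, by Hölder's inequality and Gronwall's inequality for $f^3$. This gives $\|Y\|_{L^p}\lesssim1$, and then the first claim. Neither bound uses regularity of the data.

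By Lemma A.1(2) and (4.2), the measures $\pi_s$ for $x$ and $x'$ differ in $\ell^1$ by $O(\min(1,\ell_*\varsigma))$. The BDG inequality thus gives
$$\|Y_{t,x}-Y_{t,x'}\|_{L^p}^2\lesssim\delta+N^{-1}\ell_*\log N\preceq\mu^{64}.$$

For the lower tail we follow [MF]. Let $\mathsf D$ be the Malliavin derivative, and let $Y^{(n)}$ be the Wiener chaos components of $Y=Y_{t,x}$. Then
$$\mathbb E|\mathsf DY|^2=\sum_nn\,\mathbb E(Y^{(n)})^2\le\sum_n2^n\,\mathbb E(Y^{(n)})^2\lesssim1,$$
because the last sum is the second moment when the noise strength is multiplied by $\sqrt2$. By the Paley–Zygmund inequality, the set $\mathcal S=\{Y\ge\frac12,\ |\mathsf DY|\le C\}$ has probability bounded below for large $C$.

By the Feynman–Kac formula, $\log Y$ is a convex function of the Brownian paths. Hence $\log Y\ge-\log2-2Cr$ within Cameron–Martin distance $r$ of $\mathcal S$. By Gaussian isoperimetry [Bo], the complement of this neighborhood has probability $O(e^{-r^2/4})$. ∎

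### A.4. Proofs of Lemma 4.9 and Proposition 2.5

*Proof of Lemma 4.9.* Under (2.5), the drift in (4.1) is $O(R^2)$. It is Lipschitz in the heights within distance $d$, with constant $O(N^{-3}R)$. Iterate the integral equation for the difference $n=\lfloor R/4d\rfloor$ times. For $|x|\le R/2$, the difference is then at most $CN^2R^2(CR/N)^n/n!\le e^{-R}$. ∎

*Proof of Proposition 2.5.* Part (1) was proved in Section 4.5.

For (2), consider the periodic solution of period $4R'$, where $R'\ge R\ge N^9$. Put $\omega_x=(R+\operatorname{dist}(x,0))^{-2}$ and $\mathcal W=\sum_x\omega_x(U(\phi_x)+C)$, with $C$ chosen so that $U+C\asymp1+\phi^2$. Note that $|\nabla\omega|\lesssim\omega^{3/2}$.

The symmetric part of (4.1) and the Itô term contribute at most $C(\mathcal W/R^2+1/R)$ to the drift of $\mathcal W$. The nonlinearity contributes
$$\varepsilon\tilde\beta_2\sum_yu_yu_{y+1}u_{y+2}(\omega_y-\omega_{y+2})\lesssim\mathcal W^{3/2}.$$
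So the drift is at most $C/R$ until $\mathcal W$ reaches $R^{-3/4}$. Since $\mathbb E\mathcal W_0\lesssim N/R$, this happens by time $N^2$ with probability $O(N^2R^{-1/4})$. Otherwise $|\phi_x|\le CR^{5/8}\le N^{-3}R$ for $|x|\le R$.

These bounds are uniform in $R'$. For fixed large $N$, Lemma 4.9 thus shows that the periodic solutions are locally uniformly Cauchy in probability as $R'\to\infty$. Their limit solves (2.1) on $\mathbb Z$, and taking $R=R_N$ shows that it is tempered.

In (3), the solution is the stationary process reweighted by the initial density. For the stationary process, the equation and sub-Gaussianity give $\|\sup_{t\le N^2}|\phi_{t,x}|\|_{L^p}\le CN^2p^{d/2}$, with $C$ independent of $p$. Take $p=N^{D_1+1}$. Then some slope in $[-R_N,R_N]$ exceeds $eCN^2p^{d/2}$ with stationary probability at most $3R_Ne^{-p}$. By the entropy inequality, this event has probability $O(1/N)$ after reweighting. ∎

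### A.5. Proof of Lemma 4.10

We use macroscopic variables. The local central limit theorem and the bound $Np_{N^2t}(n)\lesssim t^{-1/2}e^{-2A|n|/N}$ [DT, Appendix A] show that $w^N$ converges locally uniformly to the heat flow $\mathbf w$ of $\mathbf Z_0$ for $t>0$. They also give $w^N\lesssim t^{-1/2}e^{A|X|}$. Under the additional hypotheses, the convergence includes $t=0$ and the factor $t^{-1/2}$ is absent.

Since $\|\mathbf Q^N\|_{L^p}\lesssim w^N$, the usual BDG estimates for heat kernel increments and Kolmogorov's criterion give tightness in the stated topologies; see [BG, Section 4]. It remains to prove pointwise convergence in probability. If $\mathbf Z_0=0$, this follows from $\mathbb E\mathbf Q^N=w^N$.

Otherwise, $\mathbf Y=\mathbf Z/\mathbf w$ has bounded second moments [CD] and solves $\mathbf Y=1+\sqrt2\lambda\iint\boldsymbol\pi\mathbf Y\,d\xi$. Here $\boldsymbol\pi$ is the continuum analogue of $\pi$. The piecewise constant extension of $Y^N$ solves the same equation, with the kernel $\pi^N=N\bar\pi$ supported on one period.

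Both kernels are probability densities in space, bounded by $C(s^{-1/2}+(t-s)^{-1/2})$. Moreover, $\liminf\pi^N\ge\boldsymbol\pi$ pointwise. By Scheffé's lemma and dominated convergence, $\pi^N\to\boldsymbol\pi$ in space-time $L^2$. The bounded function $e=\limsup_N\mathbb E|Y^N-\mathbf Y|^2$ therefore satisfies $e\lesssim\iint\boldsymbol\pi^2e$. The argument for (A.7), with $f_0=0$, gives $e=0$. ∎
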